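\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate{label=(\roman{enumi})}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the existence of i.i.d. factors in the finitary category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a nontrivial finitary factor of an i.i.d. process that has no
nontrivial i.i.d. finitary factor, answering a question of U. Gabor. More
generally, for all $0\le\theta<h<\infty$ there is such a process of entropy $h$
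for which the largest entropy of an i.i.d. finitary factor is $\theta$. We also
determine which moments of the coding radius $R$ rule out the case $\theta=0$.
For a regular increasing weight $w$, the condition $\E w(R)<\infty$ guarantees a
nontrivial i.i.d. finitary factor if and only if $\sum_k1/\log w(2^k)<\infty$.
Thus exponential tails suffice, while finiteness of all polynomial moments does not.
\end{abstract}

\section{Introduction}

A process is a stationary sequence $X=(X_i)_{i\in\Z}$ of random variables, and it
is nontrivial if $X_0$ is not a.s. constant. A countable-valued process $X$ is a
finitary factor of a process $Y$ if it is a shift-equivariant function of $Y$ and
there is an a.s. finite random variable $R$ with the following property: for each
$r$, the word $Y_{[-r,r]}$ determines whether $R\le r$, and if so it determines
$X_0$. We call $R$ a coding radius. Two processes are finitarily isomorphic if
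they are related by an isomorphism that is finitary in both directions.

Keane and Smorodinsky \cite{KS} showed that entropy classifies finite-valued
i.i.d. processes up to finitary isomorphism. Their theorem was extended to mixing
Markov chains and renewal processes with exponential return times
\cite{KS2,Ru2,Sp} and to finitely dependent processes \cite{Sm}. Rudolph
\cite{Ru} asked, and Smorodinsky \cite{Sm} conjectured, that it extends to all
finitary factors of i.i.d. processes. Gabor \cite{Ga} disproved this, by
constructing such a factor whose entropy exceeds $\log2$ while the entropy of its
i.i.d. finitary factors does not. On the other hand, Meyerovitch and Spinka
\cite{MS} proved that every finitary factor of an i.i.d. process becomes
finitarily isomorphic to an i.i.d. process once it is joined with a suitable
process of arbitrarily small entropy.

Gabor's example still has i.i.d. finitary factors of small entropy. He proved that
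his obstruction can never exclude all of them \cite[Proposition 2.2]{Ga}, and
asked whether a finitary factor of an i.i.d. process may have none. Our first
theorem answers this question.

\begin{thm}\label{thm:none}
There is a nontrivial finite-valued finitary factor of an i.i.d. process which has
no nontrivial i.i.d. finitary factor. Its coding radius has finite moments of all
orders.
\end{thm}

So the finitary versions of Sinai's factor theorem and of the weak Pinsker
property \cite{Au} fail at every positive entropy, even for finitary factors of
i.i.d. processes. We prove a more precise statement. Call a nondecreasing function
$w:[0,\infty)\to[2,\infty)$ a \emph{regular weight} if
$\log w(2r)/\log w(r)\to1$ as $r\to\infty$.

\begin{thm}\label{thm:range}
Let $w$ be a regular weight with $\sum_k1/\log w(2^k)=\infty$, and let
$0\le\theta<h<\infty$. There is a finite-valued process of entropy $h$ which is a
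finitary factor of a countable-valued i.i.d. process, with $\E w(R)<\infty$, and
for which the largest entropy of an i.i.d. finitary factor is exactly $\theta$.
\end{thm}

Theorem \ref{thm:none} is the case $\theta=0$, $w(r)=(r+2)^{\log\log(r+20)}$.
Since $\theta$ is an invariant, each positive finite entropy is shared by a
continuum of finitary factors of i.i.d. processes, no two of them finitarily
isomorphic. If one does not insist on the moment condition, the source can be
taken finite-valued, by \cite[Theorem 1.1]{MS}.

Our last theorem is a finitary Sinai theorem. It shows that the divergence
assumption above cannot be weakened. In contrast with the positive results quoted
earlier, it assumes no exact independence or renewal property of the process
itself.

\begin{thm}\label{thm:sinai}
Let a nontrivial process be a finitary factor of an i.i.d. process, with a coding
radius satisfying
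\begin{equation}\label{eq:cond}
\sum_{k\ge1}\frac1{\log\big(2/\P(R>2^k)\big)}<\infty .
\end{equation}
Then it has a nontrivial i.i.d. finitary factor.
\end{thm}

The factor we obtain has small entropy. Some loss of entropy is unavoidable,
because the example of \cite{Ga} has a coding radius with exponential tails.
Markov's inequality and the last two theorems give the following dichotomy.

\begin{cor}
For a regular weight $w$, the following are equivalent:
\begin{enumerate}
\item Every nontrivial finitary factor of an i.i.d. process with $\E w(R)<\infty$
has a nontrivial i.i.d. finitary factor.
\item $\sum_k1/\log w(2^k)<\infty$.
\end{enumerate}
\end{cor}

For weights that behave like $r^{(\log\log r)^s}$, for instance, (i) holds exactly
when $s>1$.

From \cite{Ga} we take the idea of using rare long blocks to run through a
countable list of patterns. There the patterns are periodic words. Here they are
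rules that react to the surrounding randomness and change only a sparse set of
sites. The proof of Theorem \ref{thm:sinai} builds the factor by successive
partial assignments, as in \cite{KS}, and keeps them stochastically dominated by
the target, as in \cite{HHPR}. It also uses the second moment argument of the
leftover hash lemma \cite{ILL}, and an induction by bisection of the kind used for
spectral gaps \cite{BCC}.

\begin{notation*}
Logarithms are natural, and intervals are intervals of integers. We write $x_I$
for the restriction of $x$ to $I$, $H$ for Shannon entropy and $\mathsf I$ for
mutual information. The translate of $R$ to the site $i$ is $R_i$.
\end{notation*}

\section{Proof of Theorem \ref{thm:range}}

We start from an i.i.d. process and modify it at infinitely many levels. At each
level, an event of probability about $e^{-cn}$ allows us to rewrite $\delta n$
sites in an interval of length $n$, where $c/\delta$ tends to zero with the level.
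These sites carry a fraction $\delta$ of the entropy of any factor. They can
therefore push the factor into a set that would be much less likely than
$e^{-cn}$ if the factor were i.i.d.

Put $W(r)=(r+2)^{10}w(r)$ and $a=\log W$. Then $W$ is a regular weight. Moreover
$\sum_k1/a(2^k)=\infty$, because by Cauchy condensation $\sum\min(c_k,1/k)$
diverges whenever $c_k$ is nonincreasing and $\sum c_k$ diverges. We will arrange
that $\E W(R)<\infty$. The first lemma provides the sites to be rewritten.

\begin{lem}\label{lem:clumps}
Let $m$ be a power of $2$, let $\eta=(1+\log(128m^2))/m$, and let $\epsilon>0$. For
all small enough $g>0$, if $\alpha$ is an i.i.d. sequence of Bernoulli$(g)$ bits,
there are an integer $\ell$, a number $\delta>0$, a set of words of length $\ell$
called full, and an equivariant random set $S\subset\{i:\alpha_i=1\}$, such that:
\begin{enumerate}
\item An interval on which $\alpha$ is full contains $\delta\ell/m\ge1$ disjoint
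intervals of length $m$ that lie in $S$ and are determined by the full word. The
word $\alpha_{[1,\ell]}$ is full with probability at least $e^{-\eta\delta\ell}$.
\item The indicator of $S$ has a coding radius $T\le2\ell$, with $T=0$ when
$\alpha_0=0$. Call an interval of length $4\ell$ disjoint from $S$ a gap, and let
$Q$ be least such that $[-Q,0]$ contains a gap. Then $\E W(Q+2\ell)<\infty$ and
\[
\E[W(T);\alpha_0=1]+\E[W(Q+2\ell);0\in S]\le\epsilon .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Set $r_0=m$ and $\rho_0=mg^m$. Given $\rho_j=e^{-u_j}$, let $r_{j+1}$ be the
largest power of $2$ with $a(r_{j+1})\le u_j/10$, and put
$\rho_{j+1}=r_{j+1}\rho_j^2$. Since $a(r)\ge10\log r$, we have
$1.99u_j\le u_{j+1}\le2u_j$. By regularity, if $g$ is small then
$r_{j+1}\ge16r_j$ for all $j$.

If $j\ge1$ and $r_j<2^k\le r_{j+1}$, then $a(2^k)>u_{j-1}/10\ge u_j/20$. Hence
$\sum_j(\log r_{j+1})/u_j=\infty$. Since
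\[
\frac{u_{j+1}}{2^{j+1}}=\frac{u_j}{2^j}\Big(1-\frac{\log r_{j+1}}{2u_j}\Big),
\]
we can fix $J\ge1$ with $u_J\le2^J$.

Let $S_0$ consist of the sites that lie in a run of $m$ ones of $\alpha$, and let
\[
S_{j+1}=\{i\in S_j:\ 2r_j<|i-i'|\le r_{j+1}/2\text{ for some }i'\in S_j\}.
\]
Membership in $S_j$ is determined within distance $r_j$. By independence and
induction, $\P(0\in S_j)\le\rho_j$. Put $S=S_J$.

(i) Let $\ell_0=m$ and $\ell_j=r_j/2$ for $j\ge1$. An interval of length $\ell_0$
is $0$-full if $\alpha=1$ on it. An interval of length $\ell_{j+1}$ is
$(j+1)$-full if, when it is cut into pieces of length $\ell_j$, its first and last
quarters each contain a $j$-full piece. Inductively, a $j$-full interval contains
$2^j$ disjoint intervals of length $m$ lying in $S_j$, which we select by always
taking leftmost pieces. In particular, the probability $P_j$ of being $j$-full is
at most $\ell_j\rho_j$. So $\ell_{j+1}P_j/(4\ell_j)\le1$, and therefore
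$P_{j+1}\ge(\ell_{j+1}P_j/8\ell_j)^2$. The ratios $x_j=P_j/(128\ell_j\rho_j)$ thus
satisfy $x_{j+1}\ge x_j^2$, with $x_0=1/(128m^2)$. It follows that
\[
-\log P_J\le u_J+2^J\log(128m^2)\le\eta\,2^Jm .
\]
Take $\ell=\ell_J$ and $\delta=2^Jm/\ell$, and let full mean $J$-full.

(ii) Test membership in $S_0,S_1,\dots,S_J$ in turn, stopping at the first failure.
This gives
\[
\E[W(T);\alpha_0=1]\le gW(m)+\sum_j\rho_jW(r_{j+1})\le gW(m)+\sum_je^{-0.9u_j},
\]
which tends to $0$ with $g$. Next let $I_t=[-(4t+1)r_J,-(4t-1)r_J)$ for $t\ge1$.
The events that $I_t$ meets $S$ are independent of each other and of
$\{0\in S\}$, and each has probability at most $2r_J\rho_J$. If $I_{t+1}$ is a
gap, then $Q+2\ell\le(4t+6)r_J$. For small $g$, regularity gives
$a((4t+6)r_J)\le4(t+1)a(r_J)$, and we have $\log(2r_J)\le a(r_J)\le u_J/19$. Hence
\[
\E[W(Q+2\ell);0\in S]\le\rho_J\sum_{t\ge0}W((4t+6)r_J)(2r_J\rho_J)^t
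\le\sum_{t\ge0}e^{-(t+1)u_J/2},
\]
which also tends to $0$ with $g$. The same sum, without the first factor $\rho_J$,
bounds $\E W(Q+2\ell)$.
\end{proof}

We now define the process. Let $B$ be a finite-valued i.i.d. process of entropy
$\theta$, and let $\xi$ be an i.i.d. process over a finite alphabet $A$. An
\emph{instruction} consists of a length $b$ and a map $\sigma$ that takes three
words of length $b$, over the alphabet of $B$, over $A$ and over $\{0,1\}$, and
returns a word in $A^b$. There are countably many instructions. Fix a fully
supported distribution on them with finite entropy and $\E W(b)<\infty$.

Level $k\ge1$ uses Lemma \ref{lem:clumps} with $m=2^k$. We write $\eta_k$ for the
corresponding $\eta$, so that $\eta_k\to0$, and omit the index $k$ from the other
parameters. The level consists of three i.i.d. processes: the bits $\alpha$; bits
$\beta$ with $\P(\beta_0=1)=g'$; and a process that places a random instruction at
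each site with probability $g''$. All processes, at all levels, are independent of
each other and of $B$ and $\xi$.

Set $X^0=\xi$, with coding radius $R^0=0$. Suppose $X^{k-1}$ and its coding radius
$R^{k-1}$ are defined. For an interval $I$, let $\tilde x_I$ agree with $X^{k-1}$
at the sites $i$ with $[i-R^{k-1}_i,i+R^{k-1}_i]\subset I$, and equal a fixed
symbol at the other sites. A site $i$ is \emph{controlled} at level $k$ if $i\in S$
or $\beta_i=1$, and if $[o,i]$ contains no gap, where $o\le i$ is the last site
carrying an instruction of level $k$. Let $(b,\sigma)$ be this instruction, cut
$[o,\infty)$ into blocks of length $b$, and let $I$ be the block containing $i$.
Put
\[
X^k_i=\sigma(B_I,\tilde x_I,\alpha_I)_i .
\]
At sites that are not controlled, put $X^k_i=X_i^{k-1}$.

A coding radius for $X^k$ is $R^k=\max(R^{k-1},T_k)$, where $T_k=T$ if $0\notin S$
and $\beta_0=0$, and otherwise $T_k=Q+2\ell$, increased to at least $b$ if $0$ is
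controlled. Note that $T_k=0$ when $\alpha_0=\beta_0=0$, and that
\[
\E[W(T_k);T_k>0]\le\epsilon+g'\,\E W(Q+2\ell)+g''\,\E Q\,\E W(b),
\]
with $\epsilon$ as in Lemma \ref{lem:clumps}. The origin is controlled with
probability at most $g''\E Q$. Given a small $\epsilon_0>0$, we choose at each
level $g$, $g'$, a number $\epsilon_k<1/2$, and $g''$, in this order, so that
\begin{gather}
\E[W(T_k);T_k>0]\le2^{-k},\qquad
g+g'+g''\le2^{-k}\min(\epsilon_0,\epsilon_1^2,\dots,\epsilon_{k-1}^2),\label{eq:par1}\\
\epsilon_k\big(1+\log(1/g')\big)\le\eta_k\delta,\qquad g''\,\E Q\le\epsilon_k^2/2 .\label{eq:par2}
\end{gather}

At each site, only finitely many levels have a nonzero bit or an instruction. So
all the data together form a countable-valued i.i.d. process $Y$, and
$X=\lim X^k$ is a finitary factor of $Y$ with coding radius $R=\sup_kT_k$. We have
\begin{equation}\label{eq:close}
\E W(R)\le W(0)+1,\qquad\P(X_0\ne\xi_0)\le\epsilon_0,\qquad
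\P(X_0\ne X_0^{k-1})\le\epsilon_k^2 .
\end{equation}

\begin{prop}\label{prop:upper}
Every i.i.d. finitary factor of $(B,X)$ has entropy at most $\theta$.
\end{prop}

\begin{proof}
Suppose that $Z$ is such a factor with $\Delta=H(Z_0)-\theta>0$. By merging
symbols we may assume that its alphabet is finite. We work at a large level $k$,
and put $\kappa=\delta\Delta/2$. Let $b$ be a multiple of $\ell$, large in terms
of $k$. Until the last step, $B,X,Z,\tilde x$ denote words on the block $[1,b]$.
Let $V_i$ consist of $\xi_i$ and the data of the levels below $k$ at the site $i$,
and let $V=(V_1,\dots,V_b)$. Then $\tilde x$ is a function of $(B,V)$.

Choose $\lambda>0$ so that Hamming balls of radius $\lambda b$, in the space of
$Z$-words, have at most $e^{\kappa b/20}$ elements. Call a possible value $(y,x)$
of $(B,X)$ \emph{readable} if it determines all but $\lambda b$ symbols of $Z$, and
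let $\hat z(y,x)$ be a word with those symbols. Since the factor is finitary,
$(B,X)$ is readable with probability tending to $1$ as $b\to\infty$, and
$H(Z\mid B,X)=o(b)$. By (\ref{eq:close}), the expected Hamming distance between $X$
and $\tilde x$ is at most $\epsilon_k^2b+O(1)$. So for $k$ and then $b$ large,
$H(Z\mid B,V)\le\Delta b/4$. As $H(Z\mid B)\ge\Delta b$, the numbers
$a_i=\mathsf I(Z;V_i\mid B,V_1,\dots,V_{i-1})$ satisfy $\sum_ia_i\ge3\Delta b/4$.

\emph{Step 1: the sites we control carry entropy.} The $V_i$ are independent of
each other and of $B$. Hence conditioning on more of them only increases
$\mathsf I(Z;V_i\mid\cdot)$, and the chain rule gives, for every $D\subset[1,b]$,
\begin{equation}\label{eq:shearer}
H(Z\mid B,V_{D^c})\ge\mathsf I(Z;V_D\mid B,V_{D^c})\ge\sum_{i\in D}a_i .
\end{equation}
Take a partition of $\Z$ into intervals of length $\ell$, which we call a grid.
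Let $\alpha^*$ be a copy of $\alpha_{[1,b]}$, independent of $Y$, conditioned to be
full on every grid interval inside $[1,b]$. Let $D$ be the union of the intervals
of length $m$ that Lemma \ref{lem:clumps}(i) provides in them. Averaged over the
$\ell$ grids, each site at distance at least $\ell$ from the ends of the block
lies in $D$ with probability $\delta$. Since $a_i\le H(V_1)<\infty$, we can fix a
grid for which $\E\sum_{i\in D}a_i\ge2\delta\Delta b/3$.

For $i\notin D$, the symbol $\tilde x_i$ can be read from $(B,V_{D^c})$ unless its
coding window reaches $D$. The set $D$ consists of at most $\delta b/m$ intervals,
so
\[
H(\tilde x_{D^c}\mid B,V_{D^c},D)\le2(\delta b/m)\,\E R\,\log|A|\le\delta\Delta b/6
\]
for large $k$. Together with (\ref{eq:shearer}), this gives
\begin{equation}\label{eq:entropy}
H(Z\mid B,\tilde x_{D^c},D)\ge\kappa b .
\end{equation}

\emph{Step 2: choosing an instruction.} Let $\mathcal R$ be the set of all words
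$\hat z(B,x)$, where $(B,x)$ is readable and $x$ differs from $\tilde x$ in at most
$\epsilon_kb$ sites outside $D$. This set is a function of $(B,\tilde x_{D^c},D)$.
By Markov's inequality, $Z$ is within distance $\lambda b$ of $\mathcal R$ with
probability at least $1-2\epsilon_k$. Therefore
\[
\kappa b\le\E\log(1+|\mathcal R|)+\kappa b/20+C\epsilon_kb+\log2,
\]
where $C$ depends only on the alphabet of $Z$. By (\ref{eq:par2}),
$C\epsilon_k\le\kappa/20$ for large $k$. Since $\log|\mathcal R|=O(b)$, we conclude
that $|\mathcal R|\ge e^{\kappa b/2}$ with probability bounded below as
$b\to\infty$. Let $U$ be the set of sites of the block whose coding window for
$X^{k-1}$ leaves the block. Then $\E|U|\le2\E R$.

Form a set $\mathcal Z$ of $Z$-words by including each word independently with
probability $e^{-\kappa b/2}$. Averaged over $\mathcal Z$, the first probability
below is bounded away from $0$, and the second is at most $e^{-9\kappa b/20}$. So
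there is $c>0$, independent of $b$, and a choice of $\mathcal Z$ such that
\begin{equation}\label{eq:target}
\P(\mathcal R\cap\mathcal Z\ne\emptyset,\ |U|\le\epsilon_kb)\ge c,\qquad
\P(\operatorname{dist}(Z,\mathcal Z)\le\lambda b)\le e^{-\kappa b/3}.
\end{equation}
Let $\sigma(B,\tilde x,\alpha^*)$ be a word $x$ witnessing
$\mathcal R\cap\mathcal Z\ne\emptyset$, whenever there is one.

\emph{Step 3: a cheap event that forces $Z$.} Consider $t$ consecutive blocks of
length $b$, starting at $1$. Require that the site $1$ carries the level $k$
instruction $(b,\sigma)$, and that no other site of $[1,tb]$ carries an instruction
of this level. In each block, require that:
\begin{enumerate}
\item $\alpha$ is full on all the grid intervals inside the block;
\item the first event in (\ref{eq:target}) occurs, with $\alpha$ in place of $\alpha^*$;
\item $\beta=1$ on $U$, and at the sites outside $D$ where
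$\sigma(B,\tilde x,\alpha)$ differs from $\tilde x$;
\item all the bits of levels above $k$ vanish.
\end{enumerate}
The requirements in different blocks are independent. By Lemma
\ref{lem:clumps}(i), (\ref{eq:par1}) and (\ref{eq:par2}), the whole event has
probability at least $c'(ce^{-5\eta_k\delta b})^t$, where $c'>0$ does not depend
on $t$.

On this event $[1,tb]$ contains no gap, because of any two consecutive grid
intervals in it at least one is full. So in each block the sites of $D$ and the
sites in (iii) are controlled, and $X$ equals the output of $\sigma$ on the whole
block. Thus in each of the $t$ blocks, $Z$ is within distance $\lambda b$ of
$\mathcal Z$. As $Z$ is i.i.d., (\ref{eq:target}) gives
\[
c'\big(ce^{-5\eta_k\delta b}\big)^t\le e^{-\delta\Delta bt/6}.
\]
This is false if $\eta_k<\Delta/30$ and $b$ and then $t$ are large.
\end{proof}

\textbf{Proof of Theorem \ref{thm:range}}: The process $(B,X)$ has the i.i.d.
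finitary factor $B$, of entropy $\theta$. By Proposition \ref{prop:upper} it has
none of larger entropy. It remains to adjust its own entropy. Take
$\log|A|>h-\theta+1$, and move the law of $\xi_0$ continuously from a point mass
to the uniform distribution. Neither the parameters nor $R$ depend on this law. If
two choices of $\xi$ are coupled so that they differ independently at each site
with probability $s$, the resulting values of $X_0$ differ with probability at
most $s\,\E(2R+1)$. Entropy is continuous in $\bar d$, so the entropy of $(B,X)$
varies continuously. For small $\epsilon_0$, by (\ref{eq:close}), it starts below
$h$ and ends above $h$. Hence it takes the value $h$.\hfill$\square$

\section{Proof of Theorem \ref{thm:sinai}}

Let $Y$ be the i.i.d. source. For a finite-valued finitary factor $X$ of $Y$ and a
finite interval $I$, define the random set of words
\[
O_I=\{x:\ \P(X_I=x\mid Y_I)>0\}.
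\]
Almost surely $X_I\in O_I$, and for $J\subset I$ the restriction to $J$ of a word
of $O_I$ lies in $O_J$. The sets attached to disjoint intervals are independent.
Condition (\ref{eq:cond}) is used only in the following lemma.

\begin{lem}\label{lem:bounded}
The given process has a nontrivial $\{0,1\}$-valued block factor $X$, whose coding
radius from $Y$ has finite mean, such that $\Lambda_0:=\sup_I\E|O_I|<\infty$.
\end{lem}

\begin{proof}
Let $X'$ be the given process and $R'$ its coding radius, and put
$a(r)=-\log\P(R'>r)$. The terms of (\ref{eq:cond}) are nonincreasing, so
$a(r)/\log r\to\infty$. Choose symbols $s\ne s'$ and $r_0$ such that each of them
is the value of $X'_0$ on a part of $\{R'\le r_0\}$ of positive probability. Put
$d=2r_0+1$. For large $\ell$, let
\[
X_i=\one\{X'_{i+jd}=s\text{ for }0\le j<\ell,\ X'_{i+\ell d}=s'\}.
\]
This process is nontrivial, and its coding radius has finite mean. Cut $\Z$ into
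cells of length $N=\ell d$. Within a cell, $X$ has at most one $1$ in each residue
class modulo $d$, so it takes at most $Q=(\ell+1)^d$ values there.

A cell is \emph{$k$-slow} if some site in it or in the next cell has
$R'_i>(2^k-1)N$. The cells within distance $2^k$ of a given cell determine whether
it is $k$-slow, and if it is not, they determine $X$ on it. Let $n_k(E)$ count the
$k$-slow cells in a set $E$, and let $\pi_k$ be $4^k$ times the probability that a
cell is $k$-slow. For large $\ell$ we have $\pi_k\le\exp(-a(2^{k-1}N)/2)$ for all
$k\ge4$. By (\ref{eq:cond}), the numbers $\vartheta_k=\log32/\log(1/\pi_{k+1})$ then
satisfy $\sum_{k\ge4}\vartheta_k\le1/4$, once $\ell$ is large enough. (If some
$\pi_k$ vanishes, replace the $\pi_k$ by positive upper bounds with these
properties.) Put $\lambda_4=24\log Q$ and
$\lambda_{k+1}=(1-\vartheta_k)(1-2^{1-k})\lambda_k$, so that $\lambda_k\ge12\log Q$.
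We claim that
\begin{equation}\label{eq:expmom}
\E e^{\lambda_kn_k(E)}\le2\qquad\text{for every interval $E$ of at most $4^k$ cells.}
\end{equation}

For $k=4$ this holds for large $\ell$, since $\pi_4$ decays faster than any power
of $Q$. Assume it for $k$, and let $E$ have at most $4^{k+1}$ cells. Delete
$2^{k+1}$ consecutive cells out of every $4^k$, periodically and with a uniformly
random phase. At most five intervals remain, and their counts $n_k$ are
independent. Jensen's inequality, applied to the phase, gives
$\E\exp((1-2^{1-k})\lambda_kn_k(E))\le32$. Now $n_{k+1}(E)\le n_k(E)$, and
$n_{k+1}(E)\ne0$ with probability at most $\pi_{k+1}$. By H\"older's inequality,
\[
\E e^{\lambda_{k+1}n_{k+1}(E)}\le1+32\,\pi_{k+1}^{\vartheta_k}=2,
\]
which proves (\ref{eq:expmom}).

Given $I$, number the cells inwards from each of its two ends. Let $E_k^-$ and
$E_k^+$ be the cells whose number lies in $(2^{k+1},2^{k+2}]$. Then
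\[
\log_Q|O_I|\le64+\sum_{k\ge4}\big(n_k(E_k^-)+n_k(E_k^+)\big).
\]
Split the sum into six parts, according to the sign and to $k$ modulo $3$. Within
each part the terms are independent. By (\ref{eq:expmom}) and the Cauchy--Schwarz
inequality, $\E Q^{6n_k(E_k^\pm)}\le1+(2\pi_k)^{1/2}$. Since
$\sum\pi_k^{1/2}<\infty$, H\"older's inequality bounds $\E|O_I|$ uniformly in $I$.
\end{proof}

From now on $X$ is this process. For a word $v$ on $I$, write $\mu(v)=\P(X_I=v)$
and $m(v)=\P(v\in O_I)$. We record three facts.

First, as the coding radius has finite mean, there are $\epsilon(r)\to0$ such that,
for every $I$, with probability at least $1-\epsilon(r)$ all the words of $O_I$
agree with $X$ off the first and last $r$ sites of $I$.

Second, there are an odd integer $d$ and $\pi>0$ such that, for each of the two
symbols, the restriction of $Y$ to an interval of length $d$ forces $X$ to take
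that symbol at the midpoint with probability at least $\pi$. Hence, for some
$c_0>0$, every word of length $n\ge d$ satisfies
\begin{equation}\label{eq:atoms}
\mu(v)\le m(v)\le(1-\pi)^{\lfloor n/d\rfloor}\le e^{-c_0n}.
\end{equation}

Third, let $J\subset I$ be an interval with $|J|\ge d$, and let $\zeta$ be any
random variable with at most $N$ values. Then for every function $\Phi$,
\begin{equation}\label{eq:guess}
\P\big(X_J=\Phi(X_{I\setminus J},\zeta)\big)\le N\Lambda_0^2e^{-c_0|J|}.
\end{equation}
Indeed, sum over the values of $\zeta$ and of $X$ on the two components of
$I\setminus J$, and bound each term by the product of three values of $m$.

\subsection*{Partial words}

A partial word is a word over $\{0,1,*\}$. We write $u\le u'$ if $u'$ is obtained
from $u$ by replacing some stars by bits. An up-set is a set of partial words
closed upwards in this order. Let $P_t$ be the law of i.i.d. Bernoulli$(p)$ bits,
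each replaced by a star independently with probability $t$.

The parameter $p$ is chosen as follows. Call a partial word $u$ of length $n$
\emph{simple} if $u_i\ne u_{i+1}$ for at most $2\tau n$ indices $i$. Fix $\tau>0$ so
that, for large $n$, there are at most $e^{c_0n/100}$ simple words. Given
$\gamma\le p$, call $u$ \emph{clean} if it has at most $2pn$ ones and at most
$2\gamma n$ stars. Fix $0<p\le\min(\tau/16,1/2)$ so small that, for every
$0<\gamma\le p$, clean words satisfy $P_\gamma(u)\ge e^{-c_0n/100}$.

A random family $\mathcal W$ of partial words is \emph{$(\Lambda,t)$-dominated} if
$\P(\mathcal W\cap\U\ne\emptyset)\le\Lambda P_t(\U)$ for all up-sets $\U$. This
property survives restricting the words and decreasing $t$. We will often use the
following product rule: if independent families on disjoint sets are
$(\Lambda_i,t)$-dominated, then the family of all their concatenations is
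$(\prod\Lambda_i,t)$-dominated. To see this, condition on all the families but
one. The words of the remaining coordinate that can be completed to a word of $\U$
form an up-set, so this family can be replaced by a sample of $P_t$ at the cost of
a factor $\Lambda_i$. Do this for each family in turn. Note also that the family
of all binary words on a set $B$ is $(C^{|B|},t)$-dominated for $t\le p$, with
$C=2/(p(1-p))$.

\begin{lem}\label{lem:mono}
Let $\U$ be an up-set, $F(t)=P_t(\U)$ and $G=1-F$. Let $0<\delta<t\le p$.
\begin{enumerate}
\item We have $-F'\ge p\max\big(F\log(1/F),\,G\log(1/G)\big)\ge pFG$. Consequently
$F(t)\le F(t-\delta)^{1+p\delta}$ and $G(t-\delta)\le G(t)^{1+p\delta}$.
\item Let $B$ be a random set of sites, and let $\mathcal M\subset\{0,1\}^B$ be a
random family. Put $\omega=\sum_{z\in\mathcal M}1/P_t(z)$, and assume that
$\E[\omega\one\{i\in B\}]\le\beta$ for all $i$. Then the probability that an
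independent sample of $P_t$ can be brought into $\U$ by overwriting it with some
$z\in\mathcal M$ is at most $F(t-\delta)+e^{-p\delta/\beta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a site $i$ pivotal if membership in $\U$ depends on the symbol at $i$, the
other symbols being fixed. Let $\Pi(t)$ be the expected number of pivotal sites.
Differentiating in $t$ gives Russo's inequality $-F'\ge p\Pi$. The subadditivity of
entropy for product measures \cite[Chapter 4]{BLM} states that
$\operatorname{Ent}f\le\sum_i\E\operatorname{Ent}_if$. Applied to the indicators of
$\U$ and of its complement, it bounds both $F\log(1/F)$ and $G\log(1/G)$ by $\Pi$.
This proves (i).

For (ii), let $F^+(s)$ be the probability in question for a sample of $P_s$, where
$s\le t$. Suppose that writing $z$ brings a word from outside $\U$ into $\U$. Write
$z$ from left to right. Then some $i\in B$ is pivotal once the earlier symbols of
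$z$ have been written. For fixed $z$ and $i$, this has probability at most
$P_s(i\text{ is pivotal})/P_t(z)$. Thus
\[
F^+(t)-F(s)\le F^+(s)-F(s)\le\beta\Pi(s)\le-(\beta/p)F'(s).
\]
The function $\varphi(s)=F^+(t)-F(s)$ therefore satisfies
$\varphi'\ge(p/\beta)\varphi$ and $\varphi(t)\le1$. Hence
$\varphi(t-\delta)\le e^{-p\delta/\beta}$.
\end{proof}

A \emph{barrier} of length $b$ is a progression of $b$ ones with difference $d$. A
\emph{$\gamma$-code} is a translation equivariant rule $g$ that assigns to each
binary word $x$ on a finite interval $I$ a partial word $g(x)$ on $I$, such that
for some integers $D$ and $b$:
\begin{enumerate}[label=(C\arabic*)]
\item If $J\subset I$ is an interval containing $[i-D,i+D]\cap I$, then
$g(x)_i=g(x_J)_i$. In particular, $g(X)$ is defined as a block factor of $X$.
\item Let $I$ be the union of consecutive intervals $I_-,J,I_+$. Suppose that $J$
consists of at least $b$ intervals of length $d$, and that $x=1$ at all their
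midpoints. Then $g(x)\le g(x_{I_-})*\cdots*g(x_{I_+})$, with stars on $J$.
\item $\P(g(X)_0\ne g(X)_1)\le\tau$.
\item For every $I$, the family $g(O_I)$ is $(1,\gamma)$-dominated.
\end{enumerate}

\begin{prop}\label{prop:step}
If $0<\gamma\le p$ and $g$ is a $\gamma$-code, then there is a $(\gamma/2)$-code
$g'\ge g$ with
\[
\P(g'(X)_0=*)\le\tfrac{29}{30}\,\P(g(X)_0=*)+3\gamma .
\]
\end{prop}

\textbf{Proof of Theorem \ref{thm:sinai}}, assuming Proposition \ref{prop:step}:
The rule that writes only stars is a $p$-code. Starting from it, we obtain
increasing $(p2^{-k})$-codes $g_k$ whose density of stars tends to $0$. So
$Z=\lim g_k(X)$ is a binary finitary factor of $X$. For every binary word $z$ on an
interval $I$, (C1) and (C4) give $\P(Z_I=z)=\lim\P(g_k(X)_I=z)\le P_0(z)$. Both
sides sum to $1$ over $z$, so $Z$ is i.i.d. Bernoulli$(p)$.\hfill$\square$

\subsection*{Construction of $g'$}

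The rest of the section proves Proposition \ref{prop:step}. Fix $g$, with its
constants $D$ and $b$. The construction depends on an integer $\ell\to\infty$. The
constants $c,C$ may depend on $g$ and $\gamma$, but not on $\ell$. For an interval
$J$, let $J^\circ$ be $J$ without its first and last $D$ sites, and for a word $v$
on $J$ let $\bar g(v)=g(v)_{J^\circ}$.

Fix $r_1$ with $\epsilon(r_1)\le1/10$. For large $\ell$ there is a word $M$ of length
$\ell$ with $\mu(M)>0$ such that:
\begin{enumerate}[label=(M\arabic*)]
\item with probability at least $\mu(M)/2$, every word of $O_{[1-r_1,\ell+r_1]}$
reads $M$ on $[1,\ell]$;
\item the word $z_M$, obtained from $\bar g(M)$ by replacing stars by zeros, is clean;
\item $M$ has no period of length at most $c_0\ell/2$.
\end{enumerate}
Indeed, the words violating (M1) have $\mu$-measure at most $1/5$. Those violating
(M2) have measure $o(1)$ by the ergodic theorem, since $\P(g(X)_0=1)\le p$. Those
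violating (M3) have measure $o(1)$ by (\ref{eq:atoms}).

Put $L=\lfloor1/(100\mu(M))\rfloor$, so that $L\ge e^{c_0\ell}/200$. Let $b'$ be least
with $(1-\pi)^{b'}\le1/(100L)$. Then $b\le b'=O(\log L)$ for large $\ell$. A
\emph{window} is an interval of length $L$.

By Strassen's theorem \cite{St}, two laws on a finite partially ordered set that
are ordered on all up-sets admit a monotone coupling. So (C4) provides a kernel
$\kappa(v,\cdot)$, depending only on $\bar g(v)$ and supported on words
$z\ge\bar g(v)$, with $\sum_v\mu(v)\kappa(v,\cdot)=P_\gamma$. Here $v$ runs over the
words of length $L$ with $\mu(v)>0$.

We now make two independent random choices. Include each $v\in\{0,1\}^L$ in a set
$V$ independently with probability $1/L$. Independently for each $v$, sample
$z(v)$ from $\kappa(v,\cdot)$, and reset $z(v)=\bot$ if the sample is not clean or
$\mu(v)=0$. Call $v$ \emph{usable} if $z(v)\ne\bot$ and $m(v)\le100\Lambda_0\mu(v)$.

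In a word $x$, a window $J$ is a \emph{candidate} if $x_J\in V$. It is
\emph{isolated} if it is a candidate and meets no other candidate. It is
\emph{active} if it is isolated, $x_J$ is usable, and the $L$-neighborhood of $J$
contains neither $M$ nor a barrier of length $b'$. Define $g'(x)$ from $g(x)$ by
writing $z(x_J)$ on $J^\circ$, for every active window $J$.

Clearly $g'\ge g$, and $g'$ satisfies (C1) with $2L+D$ in place of $D$. An active
window stays active in any subword that contains it. This has two consequences.
First, $g'$ satisfies (C2) with $b'$ in place of $b$, since no active window meets
the interval $J$ there. Second, if $J\subset I$ is an interval and no active window
of $x$ meets both $J$ and $I\setminus J$, then
\begin{equation}\label{eq:cut}
g'(x)_i\le g'(x_J)_i\qquad\text{for all }i\in J\text{ with }
\operatorname{dist}(i,I\setminus J)>D .
\end{equation}

To choose $V$ and $z$, we use the following form of the leftover hash lemma.

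\begin{lem}\label{lem:hash}
Let $\xi$ and $T$ be finite-valued random variables, and let $\mathcal S$ be an event
determined by $T$. Let $\Phi$ be an independent random function with $N$ possible
values at each point, such that $\Phi(x)$ and $\Phi(x')$ are independent unless
$x\sim x'$. Let $\xi'$ be a conditionally independent copy of $\xi$ given $T$.
Consider the law of $(T,\Phi(\xi))$ restricted to $\mathcal S$, once conditionally on
$\Phi$ and once unconditionally. The expected $\ell^1$ distance between these two
measures is at most $N\,\P(\mathcal S,\xi\sim\xi')^{1/2}$.
\end{lem}

\begin{proof}
For each $t$ and $y$, the variance of $\P(\Phi(\xi)=y\mid T=t,\Phi)$ is at most
$\P(\xi\sim\xi'\mid T=t)$. Take square roots, sum over $y$, and average over $t$
using Jensen's inequality.
\end{proof}

\begin{lem}\label{lem:choice}
Fix $K\ge1$, $\epsilon>0$ and $0<\delta<\gamma$. For all large $\ell$, one can choose
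$V$ and $z$ so that:
\begin{enumerate}
\item the probability $q$ that $0$ lies in an active window of $X$ is at least $1/30$;
\item for each window $J$, the family $\{z(v):v\in O_J\cap V\text{ usable}\}$ is
$(200\Lambda_0/L,\gamma)$-dominated;
\item $\P(g'(O_I)\cap\U\ne\emptyset)\le P_{\gamma-\delta}(\U)+\epsilon$ whenever
$L\le|I|\le KL$ and $\U$ is an up-set.
\end{enumerate}
\end{lem}

\begin{proof}
We show that (i) holds with probability at least $1/30$, and that (ii) and (iii)
hold with probability tending to $1$. If two windows carry the same word of $X$,
then the word in the later one is determined by the symbols to its left. By
(\ref{eq:guess}), with probability $1-o(1)$ this does not happen in a given interval
of length $O(L)$. When it does not, and $V$ is random, the windows of that interval
are candidates independently with probability $1/L$.

(i) Fix a window $J$. Since $\sum_vm(v)\le\Lambda_0$, the word $X_J$ is usable with
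probability at least $99/100-o(1)$. The $L$-neighborhood of $J$ contains $M$ or a
barrier of length $b'$ with probability at most $6/100$. Hence
$\E q\ge\frac12(1-1/L)^{2L-2}\ge1/15$, and so $q\ge1/30$ with probability at least
$1/30$.

(ii) For a clean word $z$, the random variable $\mu\{v\in V:z(v)=z\}$ has mean
$P_\gamma(z)/L$ and variance at most $e^{-c_0L}$. There are at most $e^{c_0L/100}$
clean words, and each has $P_\gamma(z)\ge e^{-c_0L/100}$. By Chebyshev's inequality,
with probability tending to $1$ all these variables are at most twice their means.
Now use the bound $m(v)\le100\Lambda_0\mu(v)$ for usable $v$.

(iii) Fix a large $r$. Let $\Gamma=g(O_I)$ if all the words of $O_I$ agree with $X$
off the first and last $r$ sites, and let $\Gamma=\emptyset$ otherwise. Put
$T=(g(X_I),\Gamma)$. Let $\mathcal S$ be the event that $\bar g(X_J)$ is simple for all
windows $J\subset I$. It is determined by $T$, and $\P(\mathcal S)\to1$ by (C3) and the
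ergodic theorem.

Fix a window $J\subset I$. On $\mathcal S$, the variable $T$ is a function of
$X_{I\setminus J}$, of the simple word $\bar g(X_J)$, and of a boundedly-valued
variable. The latter records the first and last $2D$ symbols of $X_J$, and the ends
of the words of $\Gamma$. So by (\ref{eq:guess}), any guess of $X_J$ based on $T$,
$X_{I\setminus J}$ and one further bit succeeds, on $\mathcal S$, with probability at
most $e^{-0.9c_0L}$. This bounds the collision probabilities in the following two
applications of Lemma \ref{lem:hash}.

First take $\xi=X_I$, and let $\Phi(x)$ be the set of candidates of $x$, replaced by a
dummy value if there are more than $\log L$ of them. Here $N=e^{O(\log^2L)}$, and
$x\sim x'$ if some window of $x$ and some window of $x'$ carry the same word. Let
$\mathcal C$ be the set of candidates of $X_I$. We find that, for most $V$, the law of
$(T,\mathcal C)$ is within $o(1)$ of that of $(T,\mathcal C^*)$. Here $\mathcal C^*$
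contains each window independently with probability $1/L$, independently of $Y$.

Next fix $V$ and a window $J$. Apply the lemma with $\xi=X_J$ and $\Phi=z(\cdot)$, with
$(T,X_{I\setminus J},\one\{J\text{ is isolated}\})$ in place of $T$, and on the event
that $\mathcal S$ holds and $J$ is isolated. Here $N\le e^{c_0L/100}+1$. On this event
the conditioning variable determines $\mathcal C$, the kernel $\kappa(X_J,\cdot)$, and
the words in all the other isolated windows. We may therefore replace the values
$z(X_J)$ at the isolated windows by fresh samples, one window at a time. For most
$z$, this changes their joint law with $(T,\mathcal C)$ by $o(1)$.

The bounds given by Lemma \ref{lem:hash} are exponentially small in $L$. So with
probability tending to $1$, these approximations hold for all lengths $|I|\le KL$ at
once. With probability tending to $1$ we also have $m(V)\le L^{-1/2}$, since
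$\E m(V)\le\Lambda_0/L$. Fix such $V$ and $z$.

Outside an event of probability $\epsilon(r)+o(1)$, we have $\Gamma\ne\emptyset$, and
no word of $O_I$ has a candidate meeting the first or last $r$ sites. Then every word
of $g'(O_I)$ lies below a word obtained from an element of $\Gamma$ by writing
$z(X_J)$ in all the isolated windows where it is not $\bot$. It remains to bound the
probability that a word of this kind lies in $\U$. By the approximations above, we
may use $\mathcal C^*$ and fresh samples from $\kappa(X_J,\cdot)$. By monotonicity, we
may also write the samples that are not clean.

Condition on $\mathcal C^*$. There are at most $K$ isolated windows $J$. Except with
probability $o(1)$, their $r$-neighborhoods $J^+$ are disjoint and lie in $I$. To each
$J^+$ attach the family consisting of its sample on $J^\circ$ if all the words of
$O_{J^+}$ agree on $J$, and the empty family otherwise. To each remaining interval
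$I'$ of $I$ attach $g(O_{I'})$. These families are independent and
$(1,\gamma)$-dominated. Let $B$ be the set of sites of $I$ that are within distance
$r+D$ of some isolated window $J$ but not in $J^\circ$. Outside an event of
probability $K\epsilon(r)$, the words under consideration agree off $B$ with
concatenations from these families. The set $B$ has bounded size, and it contains a
given site with probability $O(1/L)$. The product rule and Lemma \ref{lem:mono}(ii),
with $\mathcal M=\{0,1\}^B$ and $\beta=O(1/L)$, give
\[
\P(g'(O_I)\cap\U\ne\emptyset)\le P_{\gamma-\delta}(\U)+(K+1)\epsilon(r)+o(1).
\]
Taking $r$ large proves (iii).
\end{proof}

The next lemma removes the error $\epsilon$ and the restriction on $|I|$.

\begin{lem}\label{lem:exact}
For a suitable choice of $K,\epsilon,\delta$ in Lemma \ref{lem:choice}, and all large
$\ell$, the family $g'(O_I)$ is $(1,\gamma/2)$-dominated for every $I$.
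\end{lem}

\begin{proof}
Put $\delta_j=\gamma/(8(j+1)^2)$, $t_0=\gamma$ and $t_{j+1}=t_j-2\delta_j$, so that
$t_j>\gamma/2$ for all $j$. We prove by induction on $j$ that $g'(O_I)$ is
$(1,t_j)$-dominated whenever $|I|<(4/3)^jL$. For $j=0$ there are no windows, and this
is (C4) for $g$.

Let $(4/3)^jL\le n=|I|<(4/3)^{j+1}L$, and write $N=n/L$ and $\delta=\delta_j$. The
induction hypothesis applies to all intervals of length at most $3n/4$. Fix an up-set
$\U$, and put
\[
E=\{g'(O_I)\cap\U\ne\emptyset\},\qquad F_i=P_{t_j-i\delta}(\U),\qquad G_i=1-F_i
\qquad(i=0,1,2).
\]
Thus $F_0\le F_1\le F_2$, and we must prove that $\P(E)\le F_2$. We cut $I$ in three
ways. The constants in the resulting estimates do not depend on $\ell$, $j$ or $K$.

\emph{Cutting in the middle.} For $x\in O_I$, either no active window crosses the
middle of $I$, or one of at most $L$ windows is active and does so. In the first
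case cut $I$ in the middle, and in the second case cut it at both ends of that
window. Allow arbitrary bits on the at most $4D$ sites next to the cuts. By
(\ref{eq:cut}), Lemma \ref{lem:choice}(ii) and the product rule, summing over the
cases gives
\begin{equation}\label{eq:I}
\P(E)\le\Lambda F_0
\end{equation}
for a constant $\Lambda\ge1$.

\emph{Cutting at a barrier.} Let $J$ be an interval of length $db'$ in the middle of
$I$. With probability at least $\pi^{b'}\ge L^{-C}$, the word $Y_J$ forces ones at the
$b'$ midpoints in (C2). Conditionally on this event, (C2) and the product rule show
that $g'(O_I)$ is $(1,t_j)$-dominated. Hence
\begin{equation}\label{eq:II}
\P(E^c)\ge L^{-C}G_0 .
\end{equation}

\emph{Cutting at $M$.} Let $\ell'=\ell+2r_1$. Divide the middle third of $I$ into cells
of length $2\ell'$, discarding a remainder. Let $\Sigma$ be the set of intervals of
length $\ell'$ that lie in a cell, so that $|\Sigma|\ge n/10$. For $J\in\Sigma$ let $A_J$
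be the translate to $J$ of the event in (M1). Put $\Xi=\sum_J\one_{A_J}$ and
$\tilde\Xi=\Xi/\E\Xi$. The contributions of different cells to $\Xi$ are independent,
and they are bounded by a constant because of (M3). Also $\E\Xi\ge N/4000$. By
Bernstein's inequality,
\begin{equation}\label{eq:bern}
\P(|\tilde\Xi-1|>s)\le2e^{-cN\min(s,s^2)},\qquad\|\tilde\Xi\|_k\le Ck\quad(k\ge1).
\end{equation}

On $A_J$, no word of $O_I$ has an active window meeting $J$. So (\ref{eq:cut}) applies
on both sides of $J$, where $Y$ is independent of $A_J$. Let $B$ be the
$D$-neighborhood of $J$. On $B$, every word of $g'(O_I)$ lies below a binary word that
reads $z_M$ in the middle. There are boundedly many such binary words, and by (M2)
their family has $\omega\le Ce^{c_0\ell/100}\le CL^{1/100}$. If $J$ is uniform in $\Sigma$,
Lemma \ref{lem:mono}(ii) thus applies with $\beta=n^{-1/2}$, for large $\ell$. With the
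product rule, it gives
\begin{equation}\label{eq:III}
\E[\tilde\Xi\one_E]=\frac1{|\Sigma|}\sum_{J\in\Sigma}\P(E\mid A_J)\le F_1+e^{-p\delta\sqrt n}.
\end{equation}

Suppose now that $\P(E)>F_2$, so that $\P(E^c)<G_2$. By Lemma \ref{lem:mono}(i),
\[
F_1\le F_2^{1+p\delta},\qquad G_2\le G_1^{1+p\delta}.
\]
We first show that neither $F_2$ nor $G_1$ is very small. By (\ref{eq:I}),
$F_2<\Lambda F_2^{1+p\delta}$, and so $F_2\ge\Lambda^{-1/(p\delta)}$. By (\ref{eq:II}),
$L^{-C}G_1<G_1^{1+p\delta}$, and so $G_1\ge L^{-C/(p\delta)}$. For large $\ell$, uniformly
in $j$, this implies $e^{-p\delta\sqrt n}\le G_1/2$. Now (\ref{eq:III}), (\ref{eq:bern}) and
H\"older's inequality with $k=4/(p\delta)$ yield
\[
G_1/2\le\E[\tilde\Xi\one_{E^c}]\le Ck\,\P(E^c)^{1-1/k}\le Ck\,G_1^{1+p\delta/2}.
\]
Altogether,
\[
\sigma:=\min(F_2,G_1)\ge e^{-C/\delta^2}.
\]
Next we note that
\begin{equation}\label{eq:gain}
F_2-F_1\ge p\delta\sigma/4 .
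\end{equation}
This is clear if $F_2-F_1\ge\sigma/2$. Otherwise $F$ and $G$ are both at least $\sigma/2$
on $[t_j-2\delta,t_j-\delta]$. Then $FG\ge\sigma/4$ there, and (\ref{eq:gain}) follows from
Lemma \ref{lem:mono}(i).

By (\ref{eq:I}) and our supposition, $\min(\P(E),\P(E^c))\le\Lambda\sigma$. Also
$\E[(1-\tilde\Xi)\one_E]=\E[(\tilde\Xi-1)\one_{E^c}]$. Using (\ref{eq:III}), and splitting
according to whether $|\tilde\Xi-1|\le N^{-1/4}$, we get
\[
\P(E)-F_1\le\Lambda\sigma N^{-1/4}+Ce^{-c\sqrt N}+e^{-p\delta\sqrt N}.
\]
We have $\delta\ge c/\log^2(2N)$, and hence $\sigma\ge\exp(-C\log^4(2N))$. So there is
$K$, independent of $\ell$, such that for $N>K$ the right side is less than
$p\delta\sigma/4$. By (\ref{eq:gain}), this contradicts $\P(E)>F_2$.

Only finitely many $j$ allow $N\le K$. Apply Lemma \ref{lem:choice} with this $K$, with
the least of the corresponding $\delta_j$, and with $\epsilon$ smaller than all the
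numbers $p\delta_je^{-C/\delta_j^2}/4$ for these $j$. For $N\le K$, part (iii) of that lemma
and (\ref{eq:gain}) give $\P(E)\le F_1+\epsilon<F_2$, again a contradiction.
\end{proof}

\textbf{Proof of Proposition \ref{prop:step}}: We have checked (C1), (C2) and (C4) for
$g'$. The union of the active windows of $X$ has density $q\ge1/30$, and it differs from
its shift on a set of density at most $2/L$. By the mean ergodic theorem, the event that
it contains $0$ is therefore asymptotically independent of any fixed event, as
$\ell\to\infty$. Outside the active windows, $g'(X)=g(X)$. In their interiors $g'(X)$ is
clean, so it has at most $2\gamma L$ stars and changes its symbol at most
$8pL\le\tau L/2$ times. Thus
\begin{align*}
\P(g'(X)_0=*)&\le(1-q)\,\P(g(X)_0=*)+2\gamma q+o(1),\\
\P(g'(X)_0\ne g'(X)_1)&\le(1-q)\tau+q\tau/2+o(1).
\end{align*}
For large $\ell$ these give the required bound on the stars, and (C3).\hfill$\square$

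\section*{Open Problems}
\begin{enumerate}
\item Is there a formula for the supremum of the entropies of the i.i.d. finitary
factors of a finitary factor of an i.i.d. process? Is the supremum always attained?
\item Which condition replaces (\ref{eq:cond}) for processes indexed by $\Z^d$?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Au} T. Austin, Measure concentration and the weak Pinsker property,
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 128 (2018), 1--119.
\bibitem{BCC} L. Bertini, N. Cancrini and F. Cesi, The spectral gap for a Glauber-type
dynamics in a continuous gas, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38
(2002), 91--108.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities},
Oxford University Press, 2013.
\bibitem{Ga} U. Gabor, On the failure of Ornstein theory in the finitary category,
arXiv:1909.11453.
\bibitem{HHPR} N. Harvey, A. E. Holroyd, Y. Peres and D. Romik, Universal finitary codes
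with exponential tails, \emph{Proc. London Math. Soc.} 94 (2007), 475--496.
\bibitem{ILL} R. Impagliazzo, L. Levin and M. Luby, Pseudo-random generation from one-way
functions, \emph{Proc. 21st ACM Symposium on Theory of Computing} (1989), 12--24.
\bibitem{KS} M. Keane and M. Smorodinsky, Bernoulli schemes of the same entropy are
finitarily isomorphic, \emph{Ann. of Math.} 109 (1979), 397--406.
\bibitem{KS2} M. Keane and M. Smorodinsky, Finitary isomorphisms of irreducible Markov
shifts, \emph{Israel J. Math.} 34 (1979), 281--286.
\bibitem{MS} T. Meyerovitch and Y. Spinka, Entropy-efficient finitary codings,
\emph{J. Mod. Dyn.} 20 (2024), 1--49.
\bibitem{Ru} D. J. Rudolph, A characterization of those processes finitarily isomorphic
to a Bernoulli shift, in \emph{Ergodic Theory and Dynamical Systems I}, 1981, 1--64.
\bibitem{Ru2} D. J. Rudolph, A mixing Markov chain with exponentially decaying return
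times is finitarily Bernoulli, \emph{Ergodic Theory Dynam. Systems} 2 (1982), 85--97.
\bibitem{Sm} M. Smorodinsky, Finitary isomorphism of $m$-dependent processes,
\emph{Contemp. Math.} 135 (1992), 373--376.
\bibitem{Sp} Y. Spinka, A new proof of finitary isomorphism for Markov chains,
arXiv:2506.04069.
\bibitem{St} V. Strassen, The existence of probability measures with given marginals,
\emph{Ann. Math. Statist.} 36 (1965), 423--439.
\end{thebibliography}

\end{document}
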